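\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.12in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\KK}{\mathbb K}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal K}
\newcommand{\p}{\mathfrak p}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\row}{\operatorname{row}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\Ztwo}{\mathbb Z/2\mathbb Z}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
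\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em}

\title[Ordered identities and verbally prime $T$-ideals]{Ordered identities and products\\ of verbally prime $T$-ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zheng and Zhu proved that if a product of verbally prime $T$-ideals in
characteristic zero contains the intersection of a family of $T$-ideals
with uniformly bounded Grassmann envelope representations, then it contains
a member of the family. We give a short proof of this theorem.
Substitutions turn any polynomial outside the product into one whose
distinguished variables occur in a fixed order, and two such polynomials
have an evident common consequence. For finite families this proves
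Berele's Conjecture~3 without Kemer's representability theorem. The passage
to infinite families uses the descending chain condition in a
finite-dimensional vector space. The same method gives a short proof of the
Zheng--Zhu criterion for inclusion between two products.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Verbally prime $T$-ideals play the part of prime ideals in the theory of
polynomial identities. Over a field $\kk$ of characteristic zero they were
classified by Kemer \cite{Kemer1991}. Their products are identity ideals of
block triangular algebras \cite{Lewin1974}, and Giambruno and Zaicev
\cite{GZ2003} identified these products in the study of varieties that are
minimal for their exponent. Intersections of products occur as the identity
ideals of incidence algebras \cite{Berele1984} and of path algebras
\cite{BereleEtAl}.

A product of verbally prime $T$-ideals need not be verbally prime. Berele
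\cite[Conjecture~3]{Berele2012} conjectured that it still behaves like a
prime with respect to finite intersections. Zheng and Zhu \cite{ZZ} recently
proved this, as a consequence of the following theorem on arbitrary
families. Our purpose is to give a simpler proof of their theorem. Here
$\E_{\KK}(B)$ denotes the Grassmann envelope of a $\KK$-superalgebra $B$,
and $J(B)$ is the Jacobson radical of $B$.

\begin{maintheorem}[{\cite[Theorem~5.2]{ZZ}}]\label{main:intersection}
Let $P_1,\dots,P_r$, with $r\ge1$, be proper verbally prime $T$-ideals, and
let $\{T_\lambda\}_{\lambda\in\Lambda}$ be a nonempty family of $T$-ideals.
Assume that there are integers $s_0\ge0$ and $\nu_0\ge1$ with the following
property. Whenever $T_\lambda$ is nonzero and proper, there is a
finite-dimensional superalgebra $B_\lambda$ over an algebraically closed
extension $\KK_\lambda$ of $\kk$ such that
\[
T_\lambda=\Id_{\kk}(\E_{\KK_\lambda}(B_\lambda)),\qquad
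\dim_{\KK_\lambda}B_\lambda/J(B_\lambda)\le s_0,\qquad
J(B_\lambda)^{\nu_0}=0.
\]
If $P_1\cdots P_r$ contains $\bigcap_{\lambda\in\Lambda}T_\lambda$, then it
contains some $T_\lambda$.
\end{maintheorem}

The proof in \cite{ZZ} constructs graded Vandermonde-type polynomials,
transfers them to ordinary identities, and reduces to a finite exterior
algebra. It then conjugates a nonzero evaluation into a normal form,
extracts a minimal superalgebra from it, and applies the product formula of
\cite{GZ2003}. Our proof of Theorem~\ref{main:intersection} uses none of
these steps.

Our main tool is the following construction. Let $\F$ be the free algebra.
For a $T$-ideal $T$, let $T^\flat$ consist of the tensors
$\sum a_1\otimes\cdots\otimes a_r\in\F^{\otimes r}$ such that
\[
\sum a_1y_1a_2\cdots y_{r-1}a_r\in T,
\]
where the $y_i$ are new variables. This is an ideal of $\F^{\otimes r}$,
and $T\mapsto T^\flat$ preserves intersections. The product $P_1\cdots P_r$
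determines an ideal $\p$ of $\F^{\otimes r}$, and the proof consists of
three facts.
\begin{enumerate}
\item $T\subseteq P_1\cdots P_r$ if and only if $T^\flat\subseteq\p$
(Proposition~\ref{prop:criterion}).
\item If $\p$ contains a product of ideals $T_j^\flat$, then it contains one
of them (Lemma~\ref{lem:prime}).
\item Under the bounds of Theorem~\ref{main:intersection}, the ideal
$\bigcap_\lambda T_\lambda^\flat$ contains a finite product of the ideals
$T_\lambda^\flat$ (Proposition~\ref{prop:uniform}).
\end{enumerate}
The first fact is the essential one, and to our knowledge it is new. The
first two already prove Berele's conjecture, with no appeal to Kemer's
representability theorem (Theorem~\ref{thm:finite}). Apart from
multilinearization, the results we quote are Lewin's theorem, the list of
verbally prime $T$-ideals, and the graded Wedderburn--Malcev theorem.

The method also gives the second theorem of Zheng and Zhu. Standard
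algebras are recalled in Definition~\ref{def:standard}, and the numerical
condition of fitting is Definition~\ref{def:fit}.

\begin{maintheorem}[{\cite[Theorem~6.3]{ZZ}}]\label{main:products}
Let $R_1,\dots,R_s$ and $A_1,\dots,A_r$ be standard algebras, with
$r,s\ge1$. Then
$\Id(R_1)\cdots\Id(R_s)\subseteq\Id(A_1)\cdots\Id(A_r)$ if and only if
$(A_1,\dots,A_r)$ can be cut into $s$ consecutive, possibly empty, segments
so that the $j$th segment fits in $R_j$ for every $j$.
\end{maintheorem}

The applications to irredundant intersections and to path algebras are
deduced in \cite{ZZ} from these two theorems, and we do not repeat them.

Several ingredients have earlier sources. The polynomials of \cite{ZZ}
already have ordered separators $y_i$, use the eigenvalues of an auxiliary
variable, and overcome the radical by repetition. In our notation they have
the form $H^L[y]$. What changes here is that $H$ is obtained from an
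arbitrary element of $T\setminus P_1\cdots P_r$, so that no evaluation in
the algebras $B_\lambda$ has to be analysed. Treating insertions of a
variable as commuting operators is familiar from Formanek's central
polynomial \cite{Formanek1972}. Controlling the evaluations of a
non-identity by substitutions is the idea behind the hiking of Belov-Kanel,
Rowen and Vishne \cite{BRV}. Identities in tensor powers of the free algebra
are studied by Procesi \cite{Procesi}. The greedy choice in
Lemma~\ref{lem:cut} resembles Olshanskii's treatment of inclusions between
products \cite{Olshanskii}. The Vandermonde tensors in
Lemma~\ref{lem:nofit}, needed only for Theorem~\ref{main:products}, are
adapted from \cite{ZZ}.

Section~\ref{sec:preliminaries} states the quoted results and describes a
triangular algebra with identity ideal $P_1\cdots P_r$.
Section~\ref{sec:ordered} proves (i) and (ii).
Section~\ref{sec:intersections} proves (iii) and completes the proof of
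Theorem~\ref{main:intersection}. Section~\ref{sec:inclusions}, which is not
needed for that proof, establishes Theorem~\ref{main:products}.

\section{Preliminaries}\label{sec:preliminaries}

We work with associative algebras, not necessarily unital, over a field
$\kk$ of characteristic zero. Unadorned tensor products are ordinary tensor
products over $\kk$. For background see \cite{GZ2005} and \cite{Kemer1991}.

\subsection{Polynomial identities and Grassmann envelopes}

Let $\F$ be the free $\kk$-algebra without constant term on a countably
infinite set $X$ of variables. A $T$-ideal is an ideal of $\F$ stable under
all endomorphisms. It is generated, as a $T$-ideal, by its multilinear
elements. We write $\Id(R)=\Id_\kk(R)$ for the $T$-ideal of identities of
$R$. A proper $T$-ideal is verbally prime if it contains a product of two
$T$-ideals only when it contains one of the factors.

Let $\E=\E_0\oplus\E_1$ be the unital Grassmann algebra on countably many
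generators. A \emph{monomial} of $\E$ is a product of distinct generators,
possibly empty. A generator or a variable is \emph{new} if it has not
occurred so far in the argument. For a superalgebra $B=B_0\oplus B_1$ over
an extension $\KK$ of $\kk$, put
$\E_\KK(B)=(B_0\otimes\E_0)\oplus(B_1\otimes\E_1)$.

\begin{definition}\label{def:standard}
For $p\ge1$ and $q\ge0$, let $\Mat_{p,q}\subseteq\Mat_{p+q}(\E)$ consist of
the matrices with entries from $\E_0$ in the diagonal blocks of sizes $p$
and $q$, and from $\E_1$ elsewhere. A \emph{standard algebra} is one of the
algebras $\Mat_{p,q}$ or $\Mat_n(\E)$, $n\ge1$.
\end{definition}

A standard algebra is unital. It has a basis of elements
$\eta E_{\alpha\beta}$, where $\eta$ is a monomial and $E_{\alpha\beta}$ is
a matrix unit. For each position $(\alpha,\beta)$, all monomials of at least
one parity are allowed. Permutations of the generators of $\E$ act on it by
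automorphisms.

\begin{theorem}[Kemer \cite{Kemer1991}]\label{thm:kemer}
Every nonzero proper verbally prime $T$-ideal is the identity ideal of a
standard algebra.
\end{theorem}

We also need the graded Wedderburn--Malcev theorem and the classification
of graded-simple superalgebras; see \cite[Chapter~3]{GZ2005}.

\begin{theorem}\label{thm:wedderburn}
Let $B$ be a finite-dimensional superalgebra over an algebraically closed
field $\KK$ of characteristic zero. Then $J(B)$ is graded, and
$B=\Sigma\oplus J(B)$ for a graded subalgebra $\Sigma$. This subalgebra is
a direct sum of superalgebras $\Mat_{p|q}(\KK)$, with the block grading, and
$\Mat_n(\KK)\oplus u\Mat_n(\KK)$, with $u$ odd and central and $u^2=1$.
\end{theorem}

\subsection{Triangular algebras}

Let $F=\kk\oplus\F$ be the unital free algebra. For $x\in X$, let
$\partial_x:F\to F\otimes F$ be the linear map sending a word to the sum of
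$u\otimes v$ over all its factorizations $uxv$.

\begin{theorem}[Lewin \cite{Lewin1974}]\label{thm:lewin}
Let $P$ and $P'$ be ideals of $F$. Then $f\in PP'$ if and only if
$f\in P\cap P'$ and $\partial_xf\in P\otimes F+F\otimes P'$ for every
$x\in X$.
\end{theorem}

This is the usual statement that the homomorphism
$x\mapsto\left(\begin{smallmatrix}x+P&\omega_x\\0&x+P'\end{smallmatrix}\right)$
has kernel $PP'$ when the $\omega_x$ form a basis of a free
$(F/P,F/P')$-bimodule. We use it through the following algebra.

\begin{definition}\label{def:triangular}
Let $A_1,\dots,A_r$ be nonzero unital algebras, regarded as subalgebras of
$\A=A_1\otimes\cdots\otimes A_r$. For $i\le j$, let $A_{ij}$ be the
subalgebra generated by $A_i,\dots,A_j$. Writing $e_{ij}$ for the matrix
units of $\Mat_r(\A)$, put
\[
U(A_1,\dots,A_r)=\bigoplus_{i\le j}A_{ij}e_{ij}\subseteq\Mat_r(\A).
\]
\end{definition}

\begin{lemma}\label{lem:triangular}
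$\Id(U(A_1,\dots,A_r))=\Id(A_1)\cdots\Id(A_r)$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=1$ being trivial. Let
$C=U(A_2,\dots,A_r)$ and let $W$ be its first row. Since $W$ contains a
matrix unit in every column, it is a faithful right $C$-module. We have
\[
U:=U(A_1,\dots,A_r)=\begin{pmatrix}A_1&A_1\otimes W\\0&C\end{pmatrix}.
\]
Put $P=\Id(A_1)$ and $P'=\Id(C)$. Clearly
$PP'\subseteq\Id(U)\subseteq P\cap P'$.

Let $f\in\Id(U)$, $x\in X$ and $w\in W$, and let $\pi:F\to A_1$ and
$\pi':F\to C$ be unital homomorphisms. Evaluate each variable $z$ at
$\diag(\pi(z),\pi'(z))$, and add the corner entry $1\otimes w$ when $z=x$.
If $\partial_xf=\sum u\otimes v$, the corner entry of the value of $f$ is
$\sum\pi(u)\otimes w\pi'(v)$. This vanishes for every $w$, so
$(\pi\otimes\pi')(\partial_xf)=0$. The kernels of the maps $\pi$ intersect
in $P$ and those of the maps $\pi'$ in $P'$. Hence the kernels of the maps
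$\pi\otimes\pi'$ intersect in $P\otimes F+F\otimes P'$.
Theorem~\ref{thm:lewin} now gives $f\in PP'$.
\end{proof}

\section{Ordered identities}\label{sec:ordered}

Fix $r\ge1$. We attach to every $T$-ideal an ideal of $\F^{\otimes r}$, and
show that this ideal decides containment in a product of $r$ factors.

\subsection{The ideal of ordered identities}

We begin with an arbitrary algebra $R$.

\begin{definition}\label{def:ordered}
For $h\in R^{\otimes r}$ and $y=(y_1,\dots,y_{r-1})\in R^{r-1}$, define
$h[y]\in R$, linearly in $h$, by
\[
(a_1\otimes\cdots\otimes a_r)[y]=a_1y_1a_2\cdots y_{r-1}a_r.
\]
Let $\N(R)$ be the set of $h$ such that $h[y]=0$ for all $y$. For a
$T$-ideal $T$, the set of \emph{ordered identities} is
\[
T^\flat=\{H\in\F^{\otimes r}\mid H[y]\in T\text{ for all }y\in\F^{r-1}\}.
\]
For a homomorphism $\pi:\F\to R$, we abbreviate $\pi^{\otimes r}(H)$ to
$\pi(H)$.
\end{definition}

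To test whether $H\in T^\flat$, it is enough to take for the $y_i$ distinct
variables not occurring in $H$. It follows that $T^\flat$ is stable under
renaming variables, and that $H\in\Id(R)^\flat$ if and only if
$\pi(H)\in\N(R)$ for all $\pi:\F\to R$. Clearly
$(\bigcap_\lambda T_\lambda)^\flat=\bigcap_\lambda T_\lambda^\flat$, and
$T^\flat=T$ when $r=1$.

The advantage of fixing the order of the $y_i$ is that ordered identities
can be multiplied.

\begin{lemma}\label{lem:ideal}
\begin{enumerate}
\item $\N(R)$ is an ideal of $R^{\otimes r}$, and $T^\flat$ is an ideal of
$\F^{\otimes r}$.
\item Let $N$ be an ideal of $R$ with $N^\nu=0$, and let $\widetilde N$ be
the ideal of $R^{\otimes r}$ spanned by the pure tensors with a factor in
$N$. Then $(\N(R)+\widetilde N)^\nu\subseteq\N(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $g=g_1\otimes\cdots\otimes g_r$ we have
\[
(hg)[y]=h[g_1y_1,\dots,g_{r-1}y_{r-1}]\,g_r,\qquad
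(gh)[y]=g_1\,h[y_1g_2,\dots,y_{r-1}g_r].
\]
This proves (i). If $h\in\widetilde N^\nu$, then $h[y]\in N^\nu=0$. Thus
$\widetilde N^\nu\subseteq\N(R)$, and (ii) follows from (i).
\end{proof}

\subsection{A criterion for containment in a product}

Let $A_1,\dots,A_r$ and $\A$ be as in Definition~\ref{def:triangular}. Put
$U=U(A_1,\dots,A_r)$ and $I=\Id(A_1)\cdots\Id(A_r)$, so that $I=\Id(U)$.

\begin{definition}\label{def:values}
A \emph{value} of $H\in\F^{\otimes r}$ in $\A$ is an element
$(\pi_1\otimes\cdots\otimes\pi_r)(H)$, where the $\pi_i:\F\to A_i$ are
arbitrary homomorphisms. Let $\p$ be the ideal of those $H$ whose only value
in $\A$ is zero.
\end{definition}

Values in $\A$ can be read off in $U$. Evaluate each variable $x$ of $H$ at
$\diag(\pi_1(x),\dots,\pi_r(x))$, and evaluate new variables $y_i$ at
$e_{i,i+1}$. Then
\begin{equation}\label{eq:corner}
H[y]\longmapsto(\pi_1\otimes\cdots\otimes\pi_r)(H)\,e_{1r}.
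\end{equation}

\begin{proposition}\label{prop:criterion}
A $T$-ideal $T$ is contained in $I$ if and only if $T^\flat\subseteq\p$.
\end{proposition}

\begin{proof}
If $T\subseteq I=\Id(U)$, then $T^\flat\subseteq\p$ by \eqref{eq:corner}.

Suppose that $T\nsubseteq I$. Some multilinear $f\in T$ has a value in $U$
with a nonzero entry, say in position $(i,j)$. After multiplying $f$ on the
left and right by new variables evaluated at $e_{1i}$ and $e_{jr}$, we may
assume that this position is $(1,r)$. The algebra $U$ is spanned by the
products
\[
(a_ie_{ii})\,e_{i,i+1}\,(a_{i+1}e_{i+1,i+1})\cdots e_{j-1,j}\,(a_je_{jj}),
\qquad i\le j,\quad a_l\in A_l.
\]
By multilinearity we may assume that every variable is evaluated at such a
product. Replace each variable by a product of new variables, one for each
factor.

We now have a multilinear $f\in T$ and an evaluation $v\mapsto\bar v$ at
which $f$ has a nonzero $(1,r)$-entry, where each $\bar v$ either lies in
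some $A_ie_{ii}$ or equals some $e_{i,i+1}$. Some word of $f$ contributes to
this entry, so each $e_{i,i+1}$ is the value of exactly one variable. Call
this variable $y_i$. Let $X_i$ be the set of variables with values in
$A_ie_{ii}$; it is nonempty by construction. Let $(\row v,\col v)$ be the
position of the nonzero entry of $\bar v$.

Call an ordered pair $(u,v)$ of distinct variables of $f$ \emph{forbidden}
if $\col u\ne\row v$. Take a new variable $t$ and define
\[
\Delta_{uv}\,g=g|_{u\mapsto ut}-g|_{v\mapsto tv}.
\]
Let $g$ be obtained from $f$ by applying $\Delta_{uv}$ once for every
forbidden pair, in any order. Then $g\in T$.

Put $\bar t=\diag(1,2,\dots,r)$. Then $\bar u\bar t=(\col u)\bar u$ and
$\bar t\bar v=(\row v)\bar v$. All the polynomials involved are linear in
$u$ and in $v$, so $\Delta_{uv}$ multiplies their values by the nonzero
integer $\col u-\row v$. Hence the value of $g$ is nonzero.

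The operators insert letters $t$ and do not change the order of the other
letters. Moreover, $\Delta_{uv}$ kills every word containing a subword
$ut^kv$ with $k\ge0$, because both substitutions turn this subword into
$ut^{k+1}v$. Therefore, once the letters $t$ are deleted, no word of $g$ has
a forbidden pair of neighbours. Such a word consists of the variables of
$X_1$, then $y_1$, then the variables of $X_2$, then $y_2$, and so on up to
$X_r$. Thus $g=H[y]$ for some $H\in\F^{\otimes r}$ not involving the $y_i$,
and $H\in T^\flat$. All variables of $H$, including $t$, were evaluated at
diagonal matrices, and $g$ has a nonzero value. By \eqref{eq:corner},
$H\notin\p$.
\end{proof}

\begin{example}
Let $r=2$ and $A_1=A_2=\kk$. Evaluate $f=x_1yx_2-yx_1x_2$ at $x_1=e_{11}$,
$y=e_{12}$ and $x_2=e_{22}$. The pair $(y,x_1)$ is forbidden, and this one
operator already gives $\Delta_{yx_1}f=x_1ytx_2-tx_1yx_2$. Here
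$H=x_1\otimes tx_2-tx_1\otimes x_2$, which has the value $2-1\ne0$.
\end{example}

When the factors of $I$ are verbally prime, $\p$ behaves like a prime ideal.

\begin{lemma}\label{lem:prime}
Suppose that $A_1,\dots,A_r$ are standard algebras.
\begin{enumerate}
\item If $T^\flat\nsubseteq\p$, then some $H\in T^\flat$ has a value
$\zeta_1E_{11}\otimes\cdots\otimes\zeta_rE_{11}$, where the $\zeta_i$ are
monomials of $\E$.
\item If none of $T_1^\flat,\dots,T_m^\flat$ is contained in $\p$, then
neither is $T_1^\flat\cdots T_m^\flat$. Repetitions are allowed.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h\ne0$ be a value of some $H\in T^\flat$. Expand $h$ in the basis
$\bigotimes_i\eta_iE_{\alpha_i\beta_i}$ of $\A$, and choose a term for which
$\sum_i\deg\eta_i$ is least. Let $\eta_i'$ be the product of the generators
that occur in $h$ but not in $\eta_i$. Choose $\theta_i$ and $\theta_i'$,
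each equal to $1$ or to a new generator, so that $a_i=\theta_iE_{1\alpha_i}$
and $b_i=\eta_i'\theta_i'E_{\beta_i1}$ belong to $A_i$.

Consider $(\bigotimes_ia_i)\,h\,(\bigotimes_ib_i)$. The terms of $h$ with
different matrix units contribute zero. By minimality, any other term with
the same matrix units has, for some $i$, a generator of $\eta_i'$ in its
$i$th factor, so it also contributes zero. The product is therefore a
nonzero multiple of $\bigotimes_i\theta_i\eta_i\eta_i'\theta_i'E_{11}$. It
is a value of $z^{\otimes r}Hz'^{\,\otimes r}\in T^\flat$, where $z$ and
$z'$ are new variables. Rescaling proves (i).

For (ii), choose $H_j\in T_j^\flat$ as in (i). After renaming, the $H_j$
have disjoint sets of variables, and their chosen values involve disjoint
sets of generators of $\E$. The product of these values is nonzero and is a
value of $H_1\cdots H_m$.
\end{proof}

\section{Intersections of \texorpdfstring{$T$}{T}-ideals}
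\label{sec:intersections}

We first settle the finite case, where no representation of the $T$-ideals
is needed. We then show that the bounds in
Theorem~\ref{main:intersection} make an infinite family behave like a finite
one.

\begin{theorem}[Berele's Conjecture~3]\label{thm:finite}
If a product $I=P_1\cdots P_r$ of proper verbally prime $T$-ideals contains
the intersection of $T$-ideals $T_1,\dots,T_m$, then it contains some $T_j$.
\end{theorem}

\begin{proof}
If $I=0$, then $T_1\cdots T_m=0$, and some $T_j$ is zero because $\F$ has no
zero divisors. Otherwise write $P_i=\Id(A_i)$ with $A_i$ standard, by
Theorem~\ref{thm:kemer}. Proposition~\ref{prop:criterion} gives
\[
T_1^\flat\cdots T_m^\flat\subseteq(T_1\cap\cdots\cap T_m)^\flat\subseteq\p.
\]
By Lemma~\ref{lem:prime}, some $T_j^\flat$ lies in $\p$. By
Proposition~\ref{prop:criterion} again, $T_j\subseteq I$.
\end{proof}

The next proposition is the only place where the bounds are used.

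\begin{proposition}\label{prop:uniform}
Let $r\ge1$, and let $\{T_\lambda\}_{\lambda\in\Lambda}$ be a nonempty family
in which every member has the form $\Id_\kk(\E_{\KK_\lambda}(B_\lambda))$,
with $B_\lambda$ as in Theorem~\ref{main:intersection}. There is a finite
nonempty subset $\Lambda_0\subseteq\Lambda$ such that
\[
\Bigl(\bigcap_{\lambda\in\Lambda_0}T_\lambda^\flat\Bigr)^{\nu_0}
\subseteq T_\mu^\flat\qquad\text{for every }\mu\in\Lambda.
\]
\end{proposition}

\begin{proof}
Decompose $B_\lambda=\Sigma_\lambda\oplus J_\lambda$ by
Theorem~\ref{thm:wedderburn}. Embed all the fields $\KK_\lambda$ over $\kk$
in one field $\KK$, and extend scalars to $\KK$. This does not change
multilinear identities, so it does not change $T_\lambda$. Since
$\dim\Sigma_\lambda\le s_0$, the superalgebras $\Sigma_\lambda$ fall into
finitely many isomorphism classes. It is enough to treat each class
separately and take the union of the resulting finite sets. We may thus
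assume that $\Sigma_\lambda=\Sigma$ for all $\lambda$. Put
$D=\E_\KK(\Sigma)$. Then
\[
R_\lambda:=\E_\KK(B_\lambda)=D\oplus N_\lambda,
\]
where $N_\lambda=\E_\KK(J_\lambda)$ is an ideal and $N_\lambda^{\nu_0}=0$.

We first express the condition $h\in\N(R_\lambda)$, for
$h\in D^{\otimes r}$, in the finite-dimensional $\KK$-space
$V=\Sigma\otimes_\KK\cdots\otimes_\KK\Sigma$ with $r$ factors. For
$\delta\in(\Ztwo)^{r-1}$, let
\[
V_{\lambda,\delta}=\{d\in V\mid d[b]=0\text{ whenever }
b_i\in(B_\lambda)_{\delta_i}\text{ for all }i\}.
\]
Define a linear map $\tau_\delta:D^{\otimes r}\to V\otimes\E$, independent
of $\lambda$, on homogeneous elements by
\[
\tau_\delta\Bigl(\bigotimes_i(d_i\otimes\eta_i)\Bigr)
=(-1)^{\sum_{i<j}\delta_i|\eta_j|}\,
(d_1\otimes\cdots\otimes d_r)\otimes\eta_1\cdots\eta_r.
\]
Write $\tau_\delta h=\sum_\eta d_\eta\otimes\eta$ in a monomial basis of
$\E$. If $y_i=b_i\otimes\theta_i$, with $b_i$ and $\theta_i$ of parity
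$\delta_i$, then moving the $\theta_i$ to the right gives
\[
h[y]=\sum_\eta d_\eta[b]\otimes\eta\,\theta_1\cdots\theta_{r-1}.
\]
Such elements $y_i$ span $R_\lambda$, and each $\theta_i$ may be taken to be
$1$ or a new generator. Hence $h\in\N(R_\lambda)$ if and only if
$\tau_\delta h\in V_{\lambda,\delta}\otimes\E$ for every $\delta$.

Since $\dim_\KK V<\infty$, there is a finite nonempty $\Lambda_0$ with
$\bigcap_{\lambda\in\Lambda_0}V_{\lambda,\delta}
=\bigcap_{\lambda\in\Lambda}V_{\lambda,\delta}$ for each of the finitely
many $\delta$. Thus an element of $D^{\otimes r}$ that lies in
$\N(R_\lambda)$ for all $\lambda\in\Lambda_0$ lies in $\N(R_\mu)$ for all
$\mu\in\Lambda$.

Now let $H\in\bigcap_{\lambda\in\Lambda_0}T_\lambda^\flat$, let
$\pi:\F\to R_\mu$ be a homomorphism, and let $\bar\pi:\F\to D$ be its
composite with the projection $R_\mu\to D$. Since $D$ is a subalgebra of
every $R_\lambda$, we have $\bar\pi(H)\in\N(R_\lambda)$ for
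$\lambda\in\Lambda_0$, and therefore $\bar\pi(H)\in\N(R_\mu)$. Also
$\pi(H)-\bar\pi(H)\in\widetilde N_\mu$. So
$\pi(H)\in\N(R_\mu)+\widetilde N_\mu$. By Lemma~\ref{lem:ideal}(ii), every
$\pi$ maps a product of $\nu_0$ such tensors $H$ into $\N(R_\mu)$. That
product therefore belongs to $T_\mu^\flat$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:intersection}]
Put $I=P_1\cdots P_r$ and $T=\bigcap_\lambda T_\lambda$, and suppose that no
$T_\lambda$ is contained in $I$. In particular, no $T_\lambda$ is zero. If
$T_\lambda=\F$, take $B_\lambda=0$. Proposition~\ref{prop:uniform} then
shows that $T^\flat$ contains a finite product of ideals $T_\lambda^\flat$.

If $I\ne0$, write $P_i=\Id(A_i)$ with $A_i$ standard. No $T_\lambda^\flat$
lies in $\p$, by Proposition~\ref{prop:criterion}. Lemma~\ref{lem:prime}
gives $T^\flat\nsubseteq\p$, and Proposition~\ref{prop:criterion} gives
$T\nsubseteq I$.

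If $I=0$, use Proposition~\ref{prop:uniform} with $r=1$ instead. It shows
that $T$ contains a finite product of nonzero ideals of $\F$, so $T\ne0$.
\end{proof}

\section{Inclusions between products}\label{sec:inclusions}

We now prove Theorem~\ref{main:products}. Throughout, $A_1,\dots,A_r$ are
standard algebras with $A_i\subseteq\Mat_{n_i}(\E)$, and we put
$P_i=\Id(A_i)$ and $I=P_1\cdots P_r$. We first reduce to the case $s=1$, and
then decide that case by Proposition~\ref{prop:criterion}.

\begin{definition}\label{def:fit}
If $A_i=\Mat_{a,b}$, let $\Omega_i^0=\{1,\dots,a\}$ and
$\Omega_i^1=\{a+1,\dots,a+b\}$. If $A_i=\Mat_n(\E)$, let
$\Omega_i^0=\Omega_i^1=\{1,\dots,n\}$. The family $(A_1,\dots,A_r)$
\emph{fits} in $\Mat_m(\E)$ if $\sum_in_i\le m$. It \emph{fits} in
$\Mat_{p,q}$ if there is $\omega\in(\Ztwo)^r$ such that
\[
\sum_i|\Omega_i^{\omega_i}|\le p,\qquad
\sum_i|\Omega_i^{\omega_i+1}|\le q.
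\]
The empty family fits in every standard algebra.
\end{definition}

These are the inequalities of \cite[Definition~6.2]{ZZ}, written for the
Grassmann envelopes. The reduction to $s=1$ holds for arbitrary $T$-ideals.

\begin{lemma}\label{lem:cut}
If $T_1\cdots T_s\subseteq I$, then there are integers
$0=r_0\le r_1\le\cdots\le r_s=r$ such that
$T_j\subseteq P_{r_{j-1}+1}\cdots P_{r_j}$ whenever $r_{j-1}<r_j$.
\end{lemma}

\begin{proof}
Choose $r_1,\dots,r_s\le r$ successively, each as large as the stated
inclusion allows. Suppose that $r_s<r$. Then $T_j\nsubseteq P_a\cdots P_b$,
where $a=r_{j-1}+1$ and $b=r_j+1$. Apply Proposition~\ref{prop:criterion},
Lemma~\ref{lem:prime}(i) and \eqref{eq:corner} to $A_a,\dots,A_b$. They give
a polynomial $f_j\in T_j$ with a value
$(\zeta_aE_{11}\otimes\cdots\otimes\zeta_bE_{11})\,e_{ab}$ in
$U(A_a,\dots,A_b)\subseteq U(A_1,\dots,A_r)$. If we use disjoint variables
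and disjoint generators for different $j$, the product of these values is
nonzero. Thus $f_1\cdots f_s\notin I$, a contradiction.
\end{proof}

The inequalities are sufficient because they leave room for orthogonal
copies of the $A_i$.

\begin{lemma}\label{lem:fit}
If $(A_1,\dots,A_r)$ fits in a standard algebra $R$, then
$\Id(R)\subseteq I$.
\end{lemma}

\begin{proof}
The inequalities give embeddings $\iota_i:A_i\to R$ supported on pairwise
disjoint sets of indices. They are inclusions of submatrices, except that
for $R=\Mat_{p,q}$ we first embed $\Mat_n(\E)$ in $\Mat_{n,n}$ by
$c_0+c_1\mapsto\left(\begin{smallmatrix}c_0&c_1\\c_1&c_0\end{smallmatrix}\right)$,
where $c_j\in\Mat_n(\E_j)$.

Suppose that $\Id(R)\nsubseteq I$. By Proposition~\ref{prop:criterion} and
Lemma~\ref{lem:prime}(i), some $H\in\Id(R)^\flat$ has a value
$(\bigotimes_i\pi_i)(H)=\bigotimes_i\zeta_iE_{11}$. We may assume that no
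two $\zeta_i$ share a generator. The map $\pi=\sum_i\iota_i\pi_i$ is a
homomorphism $\F\to R$, so
\[
\bigotimes_i\iota_i(\zeta_iE_{11})
=\Bigl(\bigotimes_i\iota_i(1)\Bigr)\pi(H)\in\N(R).
\]
But $\iota_i(\zeta_iE_{11})$ is $\zeta_i$ times a nonzero matrix over $\kk$.
Inserting suitable elements $y_i=\theta_iE_{\alpha\beta}\in R$, with
$\theta_i$ equal to $1$ or to a new generator, therefore gives a nonzero
product. This is a contradiction.
\end{proof}

For necessity we exhibit an ordered identity. The Cayley--Hamilton theorem
takes the place of the analysis of evaluations in \cite{ZZ}.

\begin{lemma}\label{lem:nofit}
If $(A_1,\dots,A_r)$ does not fit in a standard algebra $R$, then
$\Id(R)\nsubseteq I$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:criterion}, it suffices to find
$H\in\Id(R)^\flat\setminus\p$.

\emph{Step 1: a tensor $G\notin\p$.}
Let $\Gamma=(\Gamma_1,\dots,\Gamma_r)$, where
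$\Gamma_i=\{\alpha_{i1},\dots,\alpha_{il_i}\}$ is a subset of
$\{1,\dots,n_i\}$ with $l_i\ge0$ elements. Put $|\Gamma|=\sum_il_i$ and
\[
G_\Gamma=\sum_k\sgn(k)\bigotimes_{i=1}^r
x_{i0}\,t^{k(i,1)}x_{i1}\cdots t^{k(i,l_i)}x_{il_i}.
\]
Here $k$ runs over the bijections from the lexicographically ordered pairs
$(i,j)$, $1\le j\le l_i$, onto $\{1,\dots,|\Gamma|\}$. Put
$\alpha_{i0}=\alpha_{i,l_i+1}=1$, and let $u_{ij}$ be the matrix unit in
position $(\alpha_{ij},\alpha_{i,j+1})$.

If $R=\Mat_m(\E)$, take $\Gamma_i=\{1,\dots,n_i\}$ and $G=G_\Gamma$, and
call $x_{ij}$ \emph{odd} when $u_{ij}\notin A_i$. If $R=\Mat_{p,q}$, let
$G_\kappa$, for $\kappa\in(\Ztwo)^r$, be the tensor $G_\Gamma$ with
$\Gamma_i=\Omega_i^{\kappa_i}$. Call its variables $x_{i0}$ and $x_{il_i}$
\emph{odd} when $\kappa_i=1$ and $l_i>0$. Let $G=\prod_\kappa G_\kappa$, in
any order, where the factors share only the variable $t$. In both cases the
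remaining variables, including $t$, are called \emph{even}.

Evaluate $t$ in each $A_i$ at a diagonal matrix over $\kk$, so that all
$\sum_in_i$ diagonal entries are distinct and nonzero. Evaluate $x_{ij}$ in
$A_i$ at $u_{ij}$ if it is even, and at $u_{ij}$ times a new generator if it
is odd. Each $G_\Gamma$ becomes a nonzero Vandermonde determinant times a
tensor $\bigotimes_i\zeta_iE_{11}$. Hence $G$ has a nonzero value.

\emph{Step 2: if $\pi:\F\to R$ sends the even variables to matrices over
$\E_0$ and the odd variables to matrices over $\E_1$, then
$\pi(G)\in\N(R)$.}
By the Cayley--Hamilton theorem, the positive powers of a $d\times d$ matrix
over the central subring $\E_0$ lie in the $\E_0$-span of $d$ elements. The
expression $G_\Gamma[y]$ is multilinear and alternating in the $|\Gamma|$
powers of $t$. It therefore vanishes when $t$ is evaluated at such a matrix
with $d<|\Gamma|$. This settles the case $R=\Mat_m(\E)$.

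Let $R=\Mat_{p,q}$. Let $\varepsilon_0$ and $\varepsilon_1$ be the
identities of its two diagonal blocks, and put
$\varepsilon_\omega=\bigotimes_i\varepsilon_{\omega_i}$ for
$\omega\in(\Ztwo)^r$. The values of even variables commute with
$\varepsilon_0$ and $\varepsilon_1$, and the values of odd variables
interchange them. Each tensor position of $G_\kappa$ has zero or two odd
variables, so $\pi(G_\kappa)$ commutes with $\varepsilon_\omega$.

Fix $\omega$. Since the family does not fit, there is $c\in\Ztwo$ such that
$\sum_i|\Omega_i^{\omega_i+c}|$ exceeds the size of the block
$\varepsilon_c$. Put $\kappa_i=\omega_i+c$. In
$\varepsilon_\omega\pi(G_\kappa)$ we may replace $\pi(t)$ throughout by
$\varepsilon_c\pi(t)$, since moving $\varepsilon_{\omega_i}$ past
$\pi(x_{i0})$ turns it into $\varepsilon_c$ whenever $l_i>0$. Hence
$\varepsilon_\omega\pi(G_\kappa)\in\N(R)$, and so
$\varepsilon_\omega\pi(G)\in\N(R)$. Summing over $\omega$ completes this
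step.

\emph{Step 3: removing the restriction on $\pi$.}
Let $R\subseteq\Mat_m(\E)$, let $M$ be $m^2$ times the number of variables
of $G$, and put $L=2M+1$. For every odd variable $\xi$, take $L$ copies
$\xi_1,\dots,\xi_L$. Let $G^{(l)}$ be $G$ with each $\xi$ replaced by
$\xi_l$. Let $H$ be obtained from $G^{(1)}\cdots G^{(L)}$ by alternating
over each set $\{\xi_1,\dots,\xi_L\}$.

Evaluate $H$ in $\A$ as in Step~1, using a different generator for each
$\xi_l$. All copies of $\xi$ occur in one tensor position, and the
generators anticommute. So all the signed summands of $H$ have the same
nonzero value, and $H\notin\p$.

Now evaluate $H$ in $R$. By multilinearity we may send each $\xi_l$ to a
basis element $\eta E_{\alpha\beta}$. If more than $m^2$ copies of one $\xi$
receive an even $\eta$, two of them have the same matrix unit, and $H[y]$
vanishes by alternation. Otherwise each summand of $H$ has at least
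$L-M=M+1$ factors in which all odd variables are sent to matrices over
$\E_1$. The odd parts of the entries of the values of the even variables are
at most $M$ odd elements of $\E$. They generate an ideal of $\E$ whose
$(M+1)$st power is zero. Let $N$ be the ideal of matrices in $R$ with
entries in this ideal. Modulo $N$, the even variables are sent to matrices
over $\E_0$. By Step~2, the values of those $M+1$ factors lie in
$\N(R)+\widetilde N$. By Lemma~\ref{lem:ideal}, the value of each summand
lies in $\N(R)$. Hence $H\in\Id(R)^\flat$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:products}]
If the inclusion holds, Lemma~\ref{lem:cut} with $T_j=\Id(R_j)$ cuts the
family into segments, and the $j$th segment fits in $R_j$ by
Lemma~\ref{lem:nofit}. Conversely, given such a cutting, apply
Lemma~\ref{lem:fit} to each nonempty segment and multiply the resulting
inclusions. Inserting the factors $\Id(R_j)$ that belong to empty segments
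only makes the left side smaller.
\end{proof}

\end{document}
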